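\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{The Mean Field Games System: Lipschitz Stability and Uniqueness Without Carleman Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klibanov proved that a solution of the second order mean field games system (MFGS) depends in a Lipschitz way on the initial density and on the initial and terminal values of the value function. His proof rests on a Carleman estimate and a quasi-Carleman estimate. We give a short proof which needs neither. Gronwall's inequality is applied once, to an indefinite quadratic form of the difference of two solutions. Two ordinary energy estimates are then integrated in time. The result is stronger than the original one: the terminal data are measured in $L_2$ instead of $H^1$, a bound uniform in time is included, and three of the five a priori bounds on the solutions are dropped.
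\end{abstract}

\section{Introduction}

The mean field games system (MFGS) of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC} couples a Bellman equation for the value function $u$ with a Fokker--Planck equation for the density $p$. The usual data $u(\cdot,T)$, $p(\cdot,0)$ need not determine the solution. Klibanov and Averboukh \cite{KA} obtained Lipschitz stability by adding $p(\cdot,T)$ to these data. Klibanov \cite[Theorem 4.1]{K} obtained it by adding $u(\cdot,0)$ instead. The purpose of this paper is to give a simpler proof of the latter theorem.

The proof in \cite{K} derives two integral estimates with the weight $\exp(2(T-t+a)^{\lambda})$, one for each equation. It then inserts each of them in the other, and absorbs the coupling terms by a special choice of $a$ and by successive enlargements of $\lambda$. The only other approach known to us is indicated by Liu and Yamamoto \cite[section 1]{LY}, who remark that a Carleman estimate with two large parameters gives such a result for a linearized system. Uniqueness from the initial data alone was proved earlier, on the torus, by Briani and Cardaliaguet \cite[Proposition 2.1]{BC}, using the method of Lions and Malgrange \cite{LM}. H\"older stability for those data is due to Klibanov, Li and Liu \cite{KLL}, who use the two estimates of \cite{K}.

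Let $(v,m)$ be the difference of two solutions. Our argument has three steps:
\begin{enumerate}
\item At each fixed time, the $L_2$ norms of both $v$ and $m$ are bounded by that of $\nabla v$, up to the error in the initial data (Theorem 3.2).
\item This bound removes $m$ from the energy estimate for $v$, which is then integrated from $t=T$.
\item With $\nabla v$ under control, the energy estimate for $m$ is integrated from $t=0$.
\end{enumerate}
Thus the two equations are decoupled, and each is treated in its natural direction of time.

\textbf{Remark 1.1.} \emph{The first step combines two classical ideas. The multiplier $\lambda v+\beta\Delta v$ and the completion of a square come from the Dirichlet quotient approach to backward uniqueness of Agmon and Nirenberg \cite{AN} and of Bardos and Tartar \cite{BT}. The same expression occurs inside the proof of \cite[Theorem 3.1]{K}. A differential inequality for an indefinite quadratic form is known as a cone condition in the theory of inertial manifolds, see \cite{MS} and \cite[section 2.7]{Z}. Our contribution is the particular form (\ref{F}), which includes the density, and the decoupling which it produces. The integration by parts in the coupling term of the Fokker--Planck equation is standard, and it is also present in \cite[Theorem 3.2]{K}. For geometric flows, Carleman estimates were replaced with an energy argument by Kotschwar \cite{Ko}. No result of these works is used in our proofs.}

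Section 2 fixes the setting. Section 3 contains the energy estimates and the first step. The stability theorem is stated and proved in section 4.

\section{Statement of the Problem}

We work with real valued functions in the setting of \cite{K}. Fix numbers $\beta,T>0$ and a bounded domain $\Omega\subset\mathbb{R}^n$ with piecewise smooth boundary, outward normal $\nu$ and volume $|\Omega|$. Put $Q_T=\Omega\times(0,T)$ and
\[
H_0^2(Q_T)=\{h\in H^2(Q_T):\ \partial_\nu h=0\text{ on }\partial\Omega\times(0,T)\}.
\]
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ stand for the norm and the scalar product of $L_2(\Omega)$, and
\[
\|h\|_{H^{1,0}(Q_T)}^2=\int_0^T\left(\|h\|^2+\|\nabla h\|^2\right)dt .
\]
The MFGS for a pair $u,p\in H_0^2(Q_T)$ reads
\begin{gather}
u_t+\beta\Delta u+\frac{\varkappa^2(x)}{2}|\nabla u|^2
+G\Big(x,t,\int_\Omega K(x,y)p(y,t)\,dy,\ p(x,t)\Big)=0,\label{bellman}\\
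p_t-\beta\Delta p+\nabla\cdot\left(\varkappa^2(x)\,p\,\nabla u\right)=0\label{fp}
\end{gather}
in $Q_T$. We assume that $\varkappa\in C^1(\overline\Omega)$, that $K$ is measurable, and that for a number $N>0$ and all values of the arguments
\begin{equation}
\begin{gathered}
|\varkappa|\le N,\qquad |K|\le N,\\
|G(x,t,y_1,z_1)-G(x,t,y_2,z_2)|\le N\left(|y_1-y_2|+|z_1-z_2|\right).
\end{gathered}\label{coef}
\end{equation}

\textbf{Stability Problem.} \emph{Let $(u_1,p_1)$ and $(u_2,p_2)$ be solutions of (\ref{bellman}), (\ref{fp}) such that}
\begin{equation}
u_i,p_i\in H_0^2(Q_T),\qquad |\nabla u_i|\le N,\quad |p_i|\le N\ \text{ in }Q_T,\qquad i=1,2.\label{apriori}
\end{equation}
\emph{Bound $v=u_1-u_2$ and $m=p_1-p_2$ in $Q_T$ in terms of $v(\cdot,T)$, $v(\cdot,0)$ and $m(\cdot,0)$.}

These assumptions and notations are kept to the end of the paper.

\section{Energy and Cone Estimates}

We follow three functions of time and one number:
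\[
E(t)=\|v\|^2,\qquad D(t)=\beta\|\nabla v\|^2,\qquad M(t)=\|m\|^2,\qquad \delta^2=E(0)+M(0).
\]
Let $G_i$ be the last term on the left of (\ref{bellman}) for $p=p_i$. Subtraction of the two systems gives
\begin{equation}
v_t+\beta\Delta v=f,\qquad m_t-\beta\Delta m+\nabla\cdot g=0,\label{diff}
\end{equation}
where
\[
f=-\frac{\varkappa^2}{2}(\nabla u_1+\nabla u_2)\cdot\nabla v-(G_1-G_2),\qquad
g=\varkappa^2\left(m\nabla u_1+p_2\nabla v\right).
\]
By (\ref{coef}) and (\ref{apriori}),
\[
|f|\le N^3|\nabla v|+N|m|+N^2|\Omega|^{1/2}\|m\|,\qquad |g|\le N^3\left(|\nabla v|+|m|\right).
\]
So $\|f\|$ and $\|g\|$ are at most $L(\|\nabla v\|+\|m\|)$, where $L=N^3+N+N^2|\Omega|$. Since $(\|\nabla v\|+\|m\|)^2\le(1+1/\beta)(D+M)$, we get
\begin{equation}
4\|f\|^2+\frac1\beta\|g\|^2\le k(D+M),\qquad
k=1+\Big(4+\frac1\beta\Big)\Big(1+\frac1\beta\Big)L^2.\label{k}
\end{equation}

Functions from $H^2(Q_T)$ belong to $H^1(0,T;H^1(\Omega))\cap L_2(0,T;H^2(\Omega))$. Therefore $E$, $D$, $M$ are absolutely continuous on $[0,T]$, and Green's formula with the Neumann condition gives
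\begin{equation}
D=-\langle\beta\Delta v,v\rangle,\qquad
D'=2\beta\langle\nabla v,\nabla v_t\rangle=-2\langle\beta\Delta v,v_t\rangle.\label{green}
\end{equation}
These identities, like all differential relations below, hold for almost every $t$.

\subsection{The energy estimates}

\textbf{Lemma 3.1.} \emph{The following inequalities hold on $(0,T)$:}
\begin{gather}
E'\ge 2D-\frac12\left(kE+M+D\right),\label{enV}\\
M'+\beta\|\nabla m\|^2\le\frac1\beta\|g\|^2.\label{enM}
\end{gather}

\textbf{Proof.} By (\ref{diff}) and (\ref{green}),
\[
E'=2\langle v,v_t\rangle=2D+2\langle f,v\rangle\ge 2D-\frac k2E-\frac2k\|f\|^2,
\]
and (\ref{enV}) follows from (\ref{k}). For almost every $t$, the field $g$ is a sum of products of bounded functions from $H^1(\Omega)$. Hence it belongs to $H^1(\Omega)$, and $g\cdot\nu=0$ on $\partial\Omega$ because $\partial_\nu u_i=0$. Multiplying the second equation in (\ref{diff}) by $2m$ and integrating by parts, we find
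\[
M'=-2\beta\|\nabla m\|^2+2\langle g,\nabla m\rangle\le-\beta\|\nabla m\|^2+\frac1\beta\|g\|^2.\qquad\square
\]

\subsection{The cone estimate}

\textbf{Theorem 3.2.} \emph{Let $B=k\exp(2e^{kT})$. Then}
\begin{equation}
kE(t)+M(t)\le D(t)+B\delta^2,\qquad 0\le t\le T.\label{cone}
\end{equation}

\textbf{Proof.} Let $\lambda(t)=ke^{k(T-t)}$, so that $\lambda'=-k\lambda$ and $\lambda\ge k\ge1$. Define
\begin{equation}
F=\lambda E+M-D.\label{F}
\end{equation}
It suffices to show that $F\le B\delta^2$. Put $w=\lambda v+\beta\Delta v$. By (\ref{diff}) and (\ref{green}), we have $v_t=\lambda v-w+f$ and $\langle w,v\rangle=F-M$. Therefore
\begin{align*}
\lambda E'-D'=2\langle w,v_t\rangle
&=2\lambda(F-M)-2\|w\|^2+2\langle w,f\rangle\\
&\le2\lambda(F-M)+\tfrac12\|f\|^2.
\end{align*}
Add $\lambda'E+M'$ to both sides and use (\ref{enM}) and (\ref{k}):
\begin{align*}
F'&\le-k\lambda E+2\lambda(F-M)+k(D+M)\\
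&=(2\lambda-k)F-2(\lambda-k)M\ \le\ (2\lambda-k)F.
\end{align*}
Thus $F(t)\exp\big(-\int_0^t(2\lambda-k)\,ds\big)$ does not increase, whatever the sign of $F$. Since
\[
F(0)\le ke^{kT}\delta^2,\qquad \int_0^t(2\lambda-k)\,ds\le\int_0^T(2\lambda-k)\,ds\le2e^{kT}-kT,
\]
we conclude that $F(t)\le B\delta^2$. $\square$

\section{Lipschitz Stability and Uniqueness}

\textbf{Theorem 4.1.} \emph{Assume (\ref{coef}). Let $(u_1,p_1)$ and $(u_2,p_2)$ solve (\ref{bellman}), (\ref{fp}) and satisfy (\ref{apriori}). Let $v=u_1-u_2$, $m=p_1-p_2$ and}
\[
\varepsilon=\|v(\cdot,T)\|_{L_2(\Omega)}+\|v(\cdot,0)\|_{L_2(\Omega)}+\|m(\cdot,0)\|_{L_2(\Omega)}.
\]
\emph{Then}
\begin{equation}
\|v\|_{H^{1,0}(Q_T)}+\|m\|_{H^{1,0}(Q_T)}
+\max_{0\le t\le T}\left(\|v(\cdot,t)\|+\|m(\cdot,t)\|\right)\le C\varepsilon,\label{main}
\end{equation}
\emph{where $C$ depends only on $\beta$, $N$, $T$ and $|\Omega|$. In particular, two such solutions coincide if they have the same data $u(\cdot,T)$, $u(\cdot,0)$, $p(\cdot,0)$.}

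\textbf{Remark 4.1.} \emph{This statement contains \cite[Theorem 4.1]{K}. The hypotheses made there imply (\ref{coef}), by the mean value theorem, and (\ref{apriori}), with the same $N$. They also include bounds on $u_i$, $\Delta u_i$ and $\nabla p_i$, which we do not need. The conclusion there is (\ref{main}) without the maximum on the left and with the larger norm $\|v(\cdot,T)\|_{H^1(\Omega)}$ on the right. For the role of $|\Omega|$, see Remark 4.2.}

\textbf{Proof.} Inserting (\ref{cone}) in (\ref{enV}), we get $E'\ge D-B\delta^2/2$. Integration over $(t,T)$ gives
\begin{equation}
E(t)+\int_t^TD\,ds\le E(T)+\frac12TB\delta^2.\label{resV}
\end{equation}
Next, (\ref{enM}), (\ref{k}) and (\ref{cone}) give $M'+\beta\|\nabla m\|^2\le k(2D+B\delta^2)$. Integrate over $(0,t)$ and use (\ref{resV}) at $t=0$:
\begin{equation}
M(t)+\beta\int_0^t\|\nabla m\|^2\,ds\le\delta^2+2k\left(E(T)+TB\delta^2\right).\label{resM}
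\end{equation}
The right hand sides of (\ref{resV}) and (\ref{resM}) are at most $A\varepsilon^2$, where $A=2k(1+TB)$. Hence $E,M\le A\varepsilon^2$ on $[0,T]$, and the squared $H^{1,0}(Q_T)$ norms of $v$ and $m$ are at most $(T+1/\beta)A\varepsilon^2$. This is (\ref{main}) with $C=2\sqrt A\,\big(1+\sqrt{T+1/\beta}\big)$. Uniqueness is the case $\varepsilon=0$. $\square$

\textbf{Remark 4.2.} \emph{In \cite{K} the domain is fixed and is not listed among the arguments of the constant. Because of the non-local term, any valid constant must depend on $|\Omega|$, so nothing is lost in Theorem 4.1. Indeed, take $\varkappa=K=1$, $G(x,t,y,z)=y\cos(\pi t/T)$, $u_2=p_2=0$ and}
\[
p_1=c,\qquad u_1=-\frac{c|\Omega|T}{\pi}\sin\frac{\pi t}{T}.
\]
\emph{For a small number $c>0$, both pairs are solutions satisfying the hypotheses of \cite[Theorem 4.1]{K} with $N=1$. Here $v(\cdot,0)=v(\cdot,T)=0$, while}
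\[
\frac{\|v\|_{L_2(Q_T)}}{\|m(\cdot,0)\|}=\frac{T^{3/2}}{\pi\sqrt2}\,|\Omega|.
\]

\end{document}
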